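# Kalla's determinantal NLS and Davey–Stewartson solutions from the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalla obtained determinantal solutions of the $n$-component nonlinear Schrödinger (NLS) and Davey–Stewartson (DS) equations by degenerating theta-functional solutions. We prove her formulas by differentiating one linear system, $M\alpha=\mathbf 1$. The Schrödinger potential and the densities $\psi_j\psi_j^*$ are, up to constants, values of one linear functional on matrices. Kalla's condition on the parameters is a linear relation among the matrices concerned, and applying the functional to it gives the nonlinear term. The rational breathers follow from the same calculation, with no limit.

## 1. The theorems

The central result of [1] is Proposition 4.1, the determinantal solution of the complexified $n$-component NLS system. Its main applications are the breathers and rational breathers of Propositions 4.4 and 4.5. Its DS counterpart is Proposition 5.1. We prove these four statements in full, together with the dark solitons of Proposition 4.2. (The theta-functional theorems in [1] are quoted there from [2] as input. We do not use them.)

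The complexified NLS system is

$$
i\psi_{j,t}+\psi_{j,xx}+2\Big(\sum_{l=1}^n\psi_l\psi_l^*\Big)\psi_j=0,\qquad
-i\psi^*_{j,t}+\psi^*_{j,xx}+2\Big(\sum_{l=1}^n\psi_l\psi_l^*\Big)\psi^*_j=0. \tag{1}
$$

A star is only a label; complex conjugation is a bar. If $\psi_j^*=s_j\overline{\psi_j}$ with $s_j=\pm1$, then (1) is the $n$-component NLS equation of signature $s$.

For $u,v,z\in\mathbb C^g$ and $a,b\in\mathbb C$, put

$$
\tau(z)=\det\Big(\delta_{kl}+\frac{v_k-u_k}{v_k-u_l}\,e^{(z_k+z_l)/2}\Big),\qquad
r_k(a,b)=\log\frac{(b-v_k)(a-u_k)}{(b-u_k)(a-v_k)},
$$

$$
V_k(a)=\frac1{a-v_k}-\frac1{a-u_k},\qquad
W_k(a)=\frac1{(a-u_k)^2}-\frac1{(a-v_k)^2}.
$$

We assume that these expressions are defined: $v_k\ne u_l$ for all $k,l$, and the $u_k,v_k$ differ from the points at which $r,V,W$ are evaluated. Equations are asserted wherever the denominator of the solution is nonzero.

Let $f(w)=\prod_{j=1}^{n+1}(w-a_j)/(w-b_j)$, where the $a_j$ are distinct and differ from every $b_l$. Put $a=a_{n+1}$ and $\gamma=1/f'(a)$. Fix $\lambda\in\mathbb C$, $d\in\mathbb C^g$ and $A_1,\dots,A_n\neq0$. For $1\le j\le n$, put

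$$
E_j=\frac{\gamma}{a_j-a}-\lambda,\qquad
c_j=\frac{\gamma}{f'(a_j)(a_j-a)^2},\qquad
c=\sum_{l=1}^n c_l,\qquad F_j=2c-E_j^2 .
$$

The solutions have the form

$$
\psi_j=A_j\,\chi_j\,e^{i(-E_jx+F_jt)},\qquad
\psi_j^*=\frac{c_j}{A_j}\,\chi_j^*\,e^{i(E_jx-F_jt)}. \tag{2}
$$

**Theorem 1 (Kalla).**

**(A)** Suppose that $f(u_k)=f(v_k)$ for all $k$. Put

$$
z=i\gamma V(a)\,x+i\big(\gamma^2W(a)-2\lambda\gamma V(a)\big)t-d. \tag{3}
$$

Then (2) solves (1) with

$$
\chi_j=\frac{\tau(z+r(a,a_j))}{\tau(z)},\qquad \chi_j^*=\frac{\tau(z-r(a,a_j))}{\tau(z)}.
$$

**(B)** Let $\lambda=0$, and let $\omega_1,\dots,\omega_g\in\mathbb C$ be distinct zeros of $f'$. Let $K_{j,\beta}$ have off-diagonal entries $1/(\omega_k-\omega_l)$ and diagonal entries

$$
\frac{i\gamma x}{(a-\omega_k)^2}-\frac{2i\gamma^2t}{(a-\omega_k)^3}+id_k+\frac{\beta\,(a_j-a)}{(a-\omega_k)(a_j-\omega_k)} .
$$

Then (2) solves (1) with $\chi_j=\det K_{j,1}/\det K_{j,0}$ and $\chi_j^*=\det K_{j,-1}/\det K_{j,0}$.

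**(C)** In (A) or (B), suppose that $f$, its zeros and $\lambda$ are real, and that $|A_j|^2=|c_j|$. Suppose that an involution $\pi$ of $\{1,\dots,g\}$ satisfies $\bar u_k=v_{\pi k}$ and $\bar d_k=d_{\pi k}$, where $u_k=v_k=\omega_k$ in case (B). Then, for real $x,t$,

$$
\psi_j^*=s_j\overline{\psi_j},\qquad s_j=\operatorname{sign}\big(f'(a)f'(a_j)\big).
$$

In case (A) with $\pi=\mathrm{id}$, the solution is smooth and $s\ne(1,\dots,1)$.

The correspondence with [1] is as follows.

- Part (A) with $\lambda=f''(a)/(2f'(a)^2)$ is Proposition 4.1. Our $c_j$ is Kalla's $q_2(a_{n+1},a_j)$.
- Adding (C) gives Proposition 4.2 for $\pi=\mathrm{id}$. It gives Proposition 4.4 for $g=2N$ and $\pi=(1\,2)(3\,4)\cdots$.
- Parts (B) and (C), with this last $\pi$, give Proposition 4.5. Kalla's matrix is $K_{j,\beta}$ with row $k$ multiplied by $(-1)^k$, and $id_k=(-1)^k\hat d_k$.

For the DS system, write $L=\frac12(\partial_\xi^2+\partial_\eta^2)$.

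**Theorem 2 (Kalla, Proposition 5.1).** Let $a\ne b$, let $A,\kappa_1,\kappa_2\neq0$, and let $h\in\mathbb C$ and $d\in\mathbb C^g$. Put $G_1=\kappa_1/(b-a)$, $G_2=\kappa_2/(a-b)$, $r=r(a,b)$, and

$$
z=i\kappa_1V(a)\xi-i\kappa_2V(b)\eta+i\big(\kappa_1^2W(a)-\kappa_2^2W(b)\big)\tfrac t2-d,
$$

$$
S=G_1\xi+G_2\eta+(G_1^2+G_2^2-h)\tfrac t2 .
$$

Then the functions

$$
\psi=A\frac{\tau(z+r)}{\tau(z)}e^{-iS},\qquad
\psi^*=\frac{G_1G_2}{A}\frac{\tau(z-r)}{\tau(z)}e^{iS},\qquad
\varphi=L\log\tau(z)+\frac h4
$$

satisfy

$$
i\psi_t+L\psi+2\varphi\psi=0,\qquad -i\psi^*_t+L\psi^*+2\varphi\psi^*=0,\qquad
\varphi_{\xi\eta}+L(\psi\psi^*)=0. \tag{4}
$$

The remaining families in [1] are the bright NLS solitons and special DS solutions. They are derived there from these formulas by parameter choices and elementary limits, which we do not repeat. Section 7 gives a direct construction of bright solitons.

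## 2. Earlier proofs and what is new

The following routes to solutions of this kind are known.

1. **Degeneration** [1, 2]. This uses two degenerate forms of Fay's identity and the behaviour of periods when cycles are pinched. The rational breathers need a second limit.

2. **KP reduction.** Ohta, Wang and Yang [3] give a short algebraic proof for dark solitons with $n=2$, by a method that extends to general $n$. They express derivatives and shifts of a Gram determinant as bordered determinants, and obtain bilinear equations from Jacobi's identity. They then eliminate one auxiliary flow for each component and undo the bilinear form. Rational solutions are obtained by differentiating matrix entries with respect to parameters [4].

3. **Baker–Akhiezer functions.** Dubrovin, Malanyuk, Krichever and Makhankov [5] treated vector NLS on plane-wave backgrounds in 1988. This method characterizes a function of a spectral variable by linear conditions. It obtains the linear equation from a uniqueness argument, and the nonlinear term from the residue theorem and an expansion at infinity.

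4. **Darboux transformations** [6, 7, 8]. These need the Lax pair, its covariance under the transformation, and its solution on the background.

5. **Rank-one matrix identities** [9, 10, 11]. Kasman and Gekhtman show that a rank-one condition gives both soliton and rational KP tau functions. Vekslerchik derives difference Fay identities from such a condition, and differential identities from these by limits.

The last route is closest to ours. For soliton matrices, parts (c) and (d) of the lemma below are, in another normalization, contained in Propositions 2 and 1 of [11]. Differentiating a linear system to get a Schrödinger equation goes back to Kay and Moses [12].

What is new is the proof, not the solutions. We write the rank-one condition as a differential equation for the matrix $M$ that is inverted, and normalize $M$ so that its derivative is diagonal. This has three consequences.

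- The linear Schrödinger equation takes one application of the product rule, equation (6).
- The nonlinear term takes one line, equation (9). It needs no auxiliary flow, residue calculation or integration constant.
- Exponential and rational solutions, and mixtures of the two, are covered at once.

The proof uses no Riemann surface, Lax pair, bilinear equation, identity between minors of bordered matrices, or limit. The only facts quoted to verify the differential equations are

$$
\partial\log\det M=\operatorname{tr}(M^{-1}\partial M),\qquad
\det(M+\mathbf a\mathbf b^{\mathsf T})=(1+\mathbf b^{\mathsf T}M^{-1}\mathbf a)\det M .
$$

Cauchy's determinant is used once, for the smoothness of dark solitons.

## 3. The calculation

Put $X=-ix$, $Y=-it$ and $\theta(p)=pX+p^2Y$. Let

$$
H=\partial_Y-\partial_X^2=i\partial_t+\partial_x^2 .
$$

The variables may be real, or complex if all functions are holomorphic. Let $\mathbf 1$ be the column of $g$ ones, and let $J=\mathbf 1\mathbf 1^{\mathsf T}$. Fix constant matrices $P=\operatorname{diag}(p_k)$ and $Q=\operatorname{diag}(q_k)$. For a number $E$ different from all $p_k,q_k$, write $P_E=(P-E)^{-1}$ and $Q_E=(Q-E)^{-1}$.

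**Lemma.** Let $M(x,t)$ be an invertible matrix satisfying

$$
M_X=J-PM+MQ,\qquad M_Y=PM_X+M_XQ. \tag{5}
$$

Put $\alpha=M^{-1}\mathbf 1$, $\alpha^*=\mathbf 1^{\mathsf T}M^{-1}$, $\sigma=\mathbf 1^{\mathsf T}M^{-1}\mathbf 1$, and

$$
U=(\log\det M)_{xx},\qquad \chi=1+\mathbf 1^{\mathsf T}Q_E\,\alpha,\qquad \chi^*=1-\alpha^*P_E\mathbf 1 .
$$

Then:

**(a)** $\sigma=(\log\det M)_X+\operatorname{tr}(P-Q)$, and $U=-\sigma_X=\alpha^*M_X\alpha$.

**(b)** $(i\partial_t+\partial_x^2+2U)(e^{\theta(E)}\chi)=0$ and $(-i\partial_t+\partial_x^2+2U)(e^{-\theta(E)}\chi^*)=0$.

**(c)** $\chi\chi^*=1-\alpha^*P_EM_XQ_E\,\alpha$.

**(d)** With $\delta=\prod_k(p_k-E)/(q_k-E)$,

$$
\chi=\delta\,\frac{\det(M+P_EM_X)}{\det M},\qquad
\chi^*=\delta^{-1}\frac{\det(M-M_XQ_E)}{\det M}.
$$

*Proof.* (a) Multiply the first equation of (5) by $M^{-1}$ and take the trace. Then differentiate, using $(M^{-1})_X=-M^{-1}M_XM^{-1}$.

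(b) By (5), $M_{XX}=-PM_X+M_XQ$, so $HM=2PM_X$. From $M\alpha=\mathbf 1$ we get $M_X\alpha=-M\alpha_X$ and $H(M\alpha)=0$. The product rule gives

$$
M\,H\alpha=2M_X\alpha_X-2PM_X\alpha=2(M_X+PM)\alpha_X=2(MQ+J)\alpha_X .
$$

Since $J\alpha_X=\sigma_X\mathbf 1$, this says

$$
H\alpha=2Q\alpha_X+2\sigma_X\alpha. \tag{6}
$$

Multiply by $\mathbf 1^{\mathsf T}Q_E$ and use $Q_EQ=I+EQ_E$:

$$
H\chi=2(\sigma_X+E\chi_X)+2\sigma_X(\chi-1)=2E\chi_X-2U\chi .
$$

This is the first claim, because $H(e^{\theta(E)}\chi)=e^{\theta(E)}(H\chi-2E\chi_X)$. The substitution

$$
(M,P,Q,E,Y)\mapsto(M^{\mathsf T},-Q,-P,-E,-Y)
$$

preserves (5) and $U$, and sends $e^{\theta(E)}\chi$ to $e^{-\theta(E)}\chi^*$. This gives the second claim.

(c) The first equation of (5) can be written as $M_X=J-(P-E)M+M(Q-E)$. Hence

$$
P_EM_XQ_E=P_EJQ_E-MQ_E+P_EM .
$$

Multiply by $\alpha^*$ on the left and $\alpha$ on the right. The right side becomes

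$$
(1-\chi^*)(\chi-1)-(\chi-1)+(1-\chi^*)=1-\chi\chi^* .
$$

(d) The same form of (5) gives

$$
M+JQ_E=(P-E)(M+P_EM_X)Q_E,\qquad M-P_EJ=P_E(M-M_XQ_E)(Q-E).
$$

The left sides have determinants $\chi\det M$ and $\chi^*\det M$. ∎

Now assume $p_k\ne q_l$ for $k\neq l$. For arbitrary constants $d_k,m_k$, put $z_k=\theta(p_k)-\theta(q_k)-d_k$ and

$$
M_{kl}=\frac1{p_k-q_l}\quad(k\ne l),\qquad
M_{kk}=\begin{cases}\dfrac{1+e^{-z_k}}{p_k-q_k},&p_k\ne q_k,\\[3mm] X+2p_kY+m_k,&p_k=q_k.\end{cases} \tag{7}
$$

The matrix $M_X$ is diagonal, and (5) holds. Off the diagonal, both equations read $0=0$. On the diagonal, they read

$$
\partial_XM_{kk}=1-(p_k-q_k)M_{kk},\qquad \partial_YM_{kk}=(p_k+q_k)\,\partial_XM_{kk},
$$

which are true in both cases of (7).

**Proposition.** Let $c_j,E_j$ be any complex numbers, with each $E_j$ different from all $p_k,q_k$. Suppose that

$$
1+\sum_{j=1}^n\frac{c_j}{(p_k-E_j)(q_k-E_j)}=0\qquad(1\le k\le g). \tag{8}
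$$

Let $\chi_j,\chi_j^*$ be the functions of the lemma for the matrix (7) and $E=E_j$. Then (2), with $c=\sum_jc_j$ and $F_j=2c-E_j^2$, solves (1).

*Proof.* Since $M_X$ is diagonal, (8) gives $\sum_jc_jP_{E_j}M_XQ_{E_j}=-M_X$. By (c) and (a),

$$
\sum_j\psi_j\psi_j^*=\sum_jc_j\chi_j\chi_j^*=c+\alpha^*M_X\alpha=c+U. \tag{9}
$$

The exponential factors in (2) are $e^{\pm(\theta(E_j)+2ict)}$. So (b) and (9) give (1). ∎

This completes the verification of the NLS system. To reach Kalla's formulas, we only need to change coordinates.

## 4. Proof of Theorem 1 (A) and (B)

Put $\mu(w)=\gamma/(w-a)-\lambda$, so that $E_j=\mu(a_j)$ and

$$
\mu(w)-\mu(w')=-\frac{\gamma\,(w-w')}{(w-a)(w'-a)}. \tag{10}
$$

Take $p_k=\mu(v_k)$ and $q_k=\mu(u_k)$, with $u_k=v_k=\omega_k$ in case (B). No $\omega_k$ is a zero of $f$, since those zeros are simple.

**The constraint.** Let $R(p)=p-\sum_jc_j/(p-E_j)$. The rational functions $R\circ\mu$ and $1/f$ are finite at infinity. Their only poles are simple poles at $a_1,\dots,a_{n+1}$, and both have residue $1/f'(a_j)$ at $a_j$. They therefore differ by a constant.

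Thus $R(p_k)=R(q_k)$ in case (A), and $R'(p_k)=0$ in case (B). The left side of (8) equals $(R(p_k)-R(q_k))/(p_k-q_k)$ in the first case and $R'(p_k)$ in the second. So (8) holds. It remains to identify $\chi_j$ and $\chi_j^*$.

**Case (A).** We have

$$
\gamma V_k(a)=q_k-p_k,\qquad \gamma^2W_k(a)-2\lambda\gamma V_k(a)=q_k^2-p_k^2,
$$

so the vectors $z$ in (3) and (7) agree. By (10), for $E=\mu(b)$,

$$
\frac{p_k-q_k}{p_k-q_l}=\frac{v_k-u_k}{v_k-u_l}\cdot\frac{u_l-a}{u_k-a},\qquad
\frac{p_k-E}{q_k-E}=e^{r_k(a,b)} .
$$

Conjugation by a diagonal matrix therefore gives

$$
\tau(z)=\det\Big(\delta_{kl}+\frac{p_k-q_k}{p_k-q_l}e^{z_k}\Big)=\det M\cdot\prod_k(p_k-q_k)e^{z_k}. \tag{11}
$$

Since $M_X=-\operatorname{diag}(e^{-z_k})$, the matrices $M+P_EM_X$ and $M-M_XQ_E$ are $M$ with $z$ replaced by $z+r(a,b)$ and $z-r(a,b)$, respectively. Also $\delta=\prod_ke^{r_k(a,b)}$. So (d) and (11) give

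$$
\chi=\frac{\tau(z+r(a,b))}{\tau(z)},\qquad
\chi^*=\frac{\tau(z-r(a,b))}{\tau(z)},\qquad U=(\log\tau(z))_{xx}. \tag{12}
$$

Taking $b=a_j$ proves (A). Note that (11) and (12) do not involve $f$: they hold for any $a$, $\lambda$ and $\gamma\ne0$.

**Case (B).** Let $\Delta=\operatorname{diag}(\omega_k-a)$ and $m_k=-id_k(\omega_k-a)^2/\gamma$. Comparing entries with the help of (10), we find

$$
-\gamma^{-1}\Delta K_{j,\beta}\Delta=M+\beta P_{E_j}.
$$

Here $P=Q$, $M_X=I$ and $\delta=1$. So (d) gives exactly the determinant ratios in (B). ∎

## 5. Proof of Theorem 1 (C)

The numbers $\gamma,E_j,c_j,F_j$ are real, and $X,Y$ are purely imaginary. We have $\bar q_k=p_{\pi k}$ and $\bar p_k=q_{\pi k}$. Hence $\bar z_k=z_{\pi k}$ in case (A), and $\bar m_k=-m_{\pi k}$ in case (B).

Let $\Pi$ be the permutation matrix of $\pi$. In both cases,

$$
\bar Q=\Pi P\Pi,\qquad \bar M=-\Pi M^{\mathsf T}\Pi .
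$$

Since $\Pi\mathbf 1=\mathbf 1$ and $\Pi^2=I$,

$$
\overline{\chi_j}=1-\mathbf 1^{\mathsf T}P_{E_j}(M^{\mathsf T})^{-1}\mathbf 1=\chi_j^* .
$$

Also $s_j=\operatorname{sign}c_j$, so $c_j/A_j=s_j\bar A_j$. This proves $\psi_j^*=s_j\overline{\psi_j}$.

Now let $\pi=\mathrm{id}$ in case (A). Then (8) reads $\sum_jc_j|p_k-E_j|^{-2}=-1$, so some $s_j$ is $-1$. Expand $\tau$ in principal minors and use Cauchy's formula

$$
\det\Big(\frac{v_k-u_k}{v_k-u_l}\Big)_{k,l\in\mathcal I}
=\prod_{\substack{k,l\in\mathcal I\\k<l}}\frac{(v_k-v_l)(u_k-u_l)}{(v_k-u_l)(u_k-v_l)} .
$$

Since $u_k=\bar v_k$ and $z$ is real, this gives

$$
\tau(z)=\sum_{\mathcal I\subseteq\{1,\dots,g\}}\ \prod_{k\in\mathcal I}e^{z_k}\prod_{\substack{k,l\in\mathcal I\\k<l}}\Big|\frac{v_k-v_l}{v_k-\bar v_l}\Big|^2\ \ge\ 1 .
$$

So the solution is smooth. ∎

## 6. Proof of Theorem 2

The constant $h$ contributes the factors $e^{\pm iht/2}$ and the term $h/4$, whose effects in (4) cancel. So take $h=0$. In $z$ and $S$, replace $t/2$ by $t_1$ in the terms containing $\kappa_1^2$ or $G_1^2$, and by $t_2$ in those containing $\kappa_2^2$ or $G_2^2$.

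Fix $\eta$ and $t_2$, and absorb them into $d$ and $A$. Apply (12) and (b) with $(x,t)=(\xi,t_1)$, $\gamma=\kappa_1$, $\lambda=0$ and $E=\mu(b)=G_1$. This gives

$$
i\psi_{t_1}+\psi_{\xi\xi}+2(\log\tau)_{\xi\xi}\,\psi=0 .
$$

The exchange $(a,u,\kappa_1,\xi,t_1)\leftrightarrow(b,v,\kappa_2,\eta,t_2)$ preserves $z$, $r$ and $S$. It also preserves $\tau$. Indeed, $\tau=\det(I+DC)$ with $D=\operatorname{diag}((v_k-u_k)e^{z_k})$ and $C_{kl}=1/(v_k-u_l)$, and the exchange sends $(D,C)$ to $(-D,-C^{\mathsf T})$. Hence

$$
i\psi_{t_2}+\psi_{\eta\eta}+2(\log\tau)_{\eta\eta}\,\psi=0 .
$$

The average of these two equations at $t_1=t_2=t/2$ is the first equation of (4). The second follows in the same way from the second half of (b).

For the third equation, (10) gives

$$
\frac{\partial_\eta z_k}{\partial_\xi z_k}
=-\frac{\kappa_2}{\kappa_1}\,\frac{(a-v_k)(a-u_k)}{(b-v_k)(b-u_k)}
=\frac{G_1G_2}{(p_k-E)(q_k-E)} .
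$$

Since $M_X=iM_\xi$, this means $iM_\eta=G_1G_2\,P_EM_XQ_E$. By (c), (a) and (11),

$$
\psi\psi^*=G_1G_2-i\alpha^*M_\eta\alpha=G_1G_2+i\sigma_\eta=G_1G_2-(\log\tau)_{\xi\eta}.
$$

Applying $L$ gives the third equation of (4). ∎

## 7. Two illustrations

**The Peregrine breather.** In the proposition, take $n=1$, $c_1=A_1=1$, $E_1=0$, $P=Q=\operatorname{diag}(i,-i)$ and $m_1=m_2=0$. Then $\det M=-(x^2+4t^2+\frac14)$, and (d) gives

$$
\psi=\Big(1-\frac{4(1+4it)}{1+4x^2+16t^2}\Big)e^{2it}.
$$

**Bright solitons.** The lemma also gives bright $N$-solitons with arbitrary polarizations, without a limit. The parametrization differs from that of [1, Proposition 4.3].

Let $x,t$ be real, $g=N$, $\operatorname{Im}q_k>0$ and $p_k=\bar q_k$. For arbitrary constants $\rho_{jk}$, let $B_j$ be the row with entries $B_{jk}=\rho_{jk}e^{\theta(q_k)}$. Put

$$
M_{kl}=\frac{1+\sum_js_j\overline{B_{jk}}B_{jl}}{\bar q_k-q_l},\qquad \psi_j=B_j\alpha .
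$$

Write $\dagger$ for the conjugate transpose. Then $M_X=-\sum_js_jB_j^\dagger B_j$, and (5) holds entry by entry. Multiplying (6) by $B_j$ gives $H\psi_j=-2U\psi_j$. Since $M^\dagger=-M$, we have $\alpha^*=-\alpha^\dagger$, so (a) gives $U=\sum_js_j|\psi_j|^2$. Thus the $\psi_j$ solve the NLS equation of signature $s$ wherever $\det M\neq0$.
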